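\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\mbf}{\mathbf}
\newcommand{\mcal}{\mathcal}
\newcommand{\mscr}{\mathscr}
\newcommand{\mbb}{\mathbb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
\newcommand{\U}{\mathbf U}
\newcommand{\Qv}{\mathbb Q(v)}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\wt}{\widetilde}

\title[Schur duality of type D]{A Short Proof of the Schur Duality of Type D}
\author{Claude}
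\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Fan and Li that two quantum algebras arising from isotropic flags of type $\mbf D$ are in duality with the Iwahori-Hecke algebra of type $\mbf D$ and carry canonical bases. Both algebras are treated at once, by means of one multiplication formula and one induction. The proof uses the orbit parametrization as corrected by Du, Li and Zhao, and so it also closes a known gap in the original argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a classical group. Invariant functions on pairs of complete flags of $G$ form the Iwahori-Hecke algebra under convolution \cite{Iw64}. Partial flags lead instead to Schur algebras and, as the rank of $G$ grows, to quantum groups.

In type $\mbf A$, this passage to the limit is due to Beilinson, Lusztig and MacPherson \cite{BLM90}. It produces the modified quantum $\mathfrak{gl}(N)$ with a canonical basis, and Jimbo's duality \cite{Ji86} fits into the same picture \cite{GL92}. In type $\mbf B/\mbf C$, the limits are modified coideal subalgebras \cite{BKLW18}, and the duality is that of Bao and Wang \cite{BW18}.

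Type $\mbf D$ was taken up by Fan and Li \cite{FL15}. Their main result has two parts.
First, two algebras $\U$ and $\U^m$, given by generators and relations, form double centralizers with the Hecke algebra of type $\mbf D_d$ on tensor spaces.
Second, the convolution algebras stabilize to two algebras $\mcal K$ and $\mcal K^m$ over $\mbb Z[v,v^{-1}]$. These have canonical bases, map onto the convolution algebras compatibly with those bases, and satisfy the integral form of the duality.
The proof counts isotropic subspaces, derives multiplication formulas for all divided powers, describes the closure order on orbits, and builds monomial bases, once for each of the two cases. An algebraic version, based on double cosets, is in the appendix of \cite{LL21}.

One correction is needed. As Lai observed, the list of $\mathrm{SO}(2d)$-orbits in \cite{FL15} is incomplete: for three-step flags and $d=2$ it has $24$ members, while there are $25$ orbits. This affects the proof of the duality for $\U$ and the index set of the bases of $\mcal K$; it does not affect the index set for $\mcal K^m$. Du, Li and Zhao \cite{DLZ24} gave the right parametrization and nine sets of multiplication formulas, and deferred the duality to later work. Throughout, $\mcal K$ means the limit algebra built on all the orbits.

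The purpose of this paper is to prove both parts directly (Theorems \ref{duality}, \ref{canonical} and \ref{KS}). There are three simplifications.
The first is that the generators of $\U$ and of $\U^m$ act on tensor space by one and the same formula, the two cases being an odd and an even alphabet. Applying this formula to an orbit sum gives the only multiplication rule we need.
The second is that the closure order can be replaced by the squared Euclidean distance between two sequences. An induction on this distance shows that the Chevalley generators generate over $\Qv$. This one fact gives the duality, the stabilization of the product and of the bar involution, and the map from the limit algebra.
The third is that integrality in the limit is automatic, because the structure constants satisfy a linear recurrence that can be run backwards over $\mbb Z[v,v^{-1}]$. Hence divided powers and monomial bases play no role in the proof. In the last section we recover monomial bases, and the presentation of $\mcal K^m$, as short supplements.

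Several ingredients are not new. Section \ref{secS} is the type $\mbf D$ case of standard material \cite{DJ89, Du92, LW22}, together with the orbit criterion of \cite{DLZ24}. The commuting actions of the coideal subalgebras go back to Ehrig and Stroppel \cite{ES18}; see \cite{Bao17, BWW18} for their duality with a larger Hecke algebra of type $\mbf B$. The splitting $B_h=X_h+Y_h$ used below is the usual form of a coideal generator \cite{Le02, Ko14}. Proposition \ref{mult} is a uniform version of formulas in \cite{FL15, DLZ24}. Stabilization and induction on leading terms come from \cite{BLM90}, the shift that fixes the central entry comes from \cite{FL15}, and the type $\mbf A$ model of Theorem \ref{KS} is \cite{Fu14}. No result of \cite{FL15, LL21, DLZ24} is assumed.

\section{The two dualities of type $\mbf D_d$}

\subsection{The tensor space}

Fix $d\geq 1$ and $N\geq 2$, and put $n=\lfloor N/2\rfloor$. Let $\mcal A=\mbb Z[v,v^{-1}]$ and $[k]_v=(v^k-v^{-k})/(v-v^{-1})$.
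For a \emph{letter} $i\in[1,N]$ we write $i^*=N+1-i$, and for a \emph{position} $p\in[1,2d]$ we write $p^*=2d+1-p$. A letter with $i=i^*$ is \emph{central}; it exists only for odd $N$.

Let $\mcal I$ be the set of sequences of letters $\br=(r_1,\dots,r_{2d})$ with $r_{p^*}=r_p^*$. Let $\lambda_a=\lambda_a(\br)$ be the number of occurrences of $a$ in $\br$. The \emph{type} of $\br$ is $0$ if $\br$ contains a central letter, and otherwise it is the sign $(-1)^{\#\{p\leq d\,\mid\, r_p>r_{p^*}\}}$. Let $\mcal V$ be the free $\mcal A$-module with basis $(\bv_\br)_{\br\in\mcal I}$. As $\br$ is determined by its first half, $\Qv\otimes\mcal V=\mbf V^{\otimes d}$ with $\dim\mbf V=N$.

The Weyl group $W$ of type $\mbf D_d$ permutes the positions, and acts on $\mcal I$ by $(\br w)_p=r_{w(p)}$. Its simple reflections are $s_j=(p\ q)(p^*\ q^*)$, where $(p,q)=(j,j+1)$ for $j<d$ and $(p,q)=(d-1,d+1)$ for $j=d$. (For $d=1$ there are none.) Let $\mcal H$ be its Hecke algebra over $\mcal A$, with basis $(\tau_w)$ and generators $\tau_j$ satisfying $\tau_j^2=(v^2-1)\tau_j+v^2$. Put $\mbf H_d=\Qv\otimes\mcal H$. The algebra $\mcal H$ acts on $\mcal V$ from the right (see Section \ref{perm}) by
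\begin{equation}\label{hecke}
\bv_\br\tau_j=
\begin{cases}
\bv_{\br s_j}, & r_p<r_q,\\
v^2\bv_\br, & r_p=r_q,\\
(v^2-1)\bv_\br+v^2\bv_{\br s_j}, & r_p>r_q.
\end{cases}
\end{equation}

Let $\br^p$ be obtained from $\br$ by subtracting $1$ from $r_p$ and adding $1$ to $r_{p^*}$. For $h\in[1,N-1]$ we define
\begin{equation}\label{B}
B_h=\sum_{p=1}^{2d}b_{h,p},\qquad
b_{h,p}\bv_\br=\delta_{h+1,r_p}\; v^{\sum_{j\neq p,p^*}\sgn(j-p)\,\delta_{h,r_j}}\;\bv_{\br^p}.
\end{equation}
Let $H_a\bv_\br=v^{-\lambda_a}\bv_\br$. For $\alpha\in\{+,0,-\}$, let $J_\alpha$ be the projection onto the span of the sequences of type $\alpha$.

\subsection{The algebras $\U$ and $\U^m$}

Let $\U_N$ be the unital $\Qv$-algebra with generators $B_h$, $H_a^{\pm1}=H_{a^*}^{\pm1}$ and $J_\alpha$, and the following relations. The $H_a$ commute with each other and with the $J_\alpha$. The $J_\alpha$ are orthogonal idempotents with sum $1$, and $J_0=0$ if $N$ is even. With
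\[
K_h=H_h^{-1}H_{h+1},\qquad \gamma=\delta_{h,k+1}-\delta_{hk},\qquad S(x,z)=x^2z-[2]_vxzx+zx^2,
\]
we have
\begin{align}
H_aB_h&=v^{\delta_{a,h+1}+\delta_{a^*,h+1}-\delta_{a,h}-\delta_{a^*,h}}B_hH_a, \label{U1}\\
B_hB_k-B_kB_h&=\delta_{h+k,N}\frac{K_h-K_h^{-1}}{v-v^{-1}}\qquad (|h-k|>1), \label{U2}\\
S(B_h,B_k)&=\delta_{2h,N}B_k-\delta_{h+k,N}[2]_vB_h\big(v^{\gamma-2}K_k+v^{2-\gamma}K_k^{-1}\big)\qquad (|h-k|=1). \label{U3}
\end{align}
Finally, $J_\pm$ commutes with $B_h$ for $h\neq n,N-n$. If $N=2n$, then $J_\pm B_n=B_nJ_\mp$. If $N=2n+1$, then
\begin{equation}\label{U4}
J_\pm B_{n+1}=0=B_nJ_\pm,\qquad
J_\pm B_nB_{n+1}-B_nB_{n+1}J_\mp=\frac{K_n-K_n^{-1}}{v-v^{-1}}(J_\pm-J_\mp).
\end{equation}

Put $F_i=B_i$ and $E_i=B_{N-i}$ for $i<N/2$, and put $T=B_n$ if $N=2n$. Then $\U_{2n+1}$ and $\U_{2n}$ are the algebras $\U$ and $\U^m$ of \cite[Section 2]{FL15}, and the operators above are the ones used there. For $E_i$, replace $p,j$ by $p^*,j^*$ in (\ref{B}); for $T$, see (\ref{FE}).

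\begin{thm}\label{duality}
The operators $B_h$, $H_a^{\pm1}$, $J_\alpha$ define an action of $\U_N$ on $\mbf V^{\otimes d}$ which commutes with $\mbf H_d$. The map $\U_N\to\End_{\mbf H_d}(\mbf V^{\otimes d})$ is surjective. If $n\geq d$, the right action identifies $\mbf H_d$ with $\End_{\U_N}(\mbf V^{\otimes d})^{\mathrm{op}}$.
\end{thm}

The proof is completed in Section \ref{gen}.

\section{The algebra $\mcal S$ and its geometric meaning}\label{secS}

In this section we collect the standard facts on $\mcal S=\mcal S_d=\End_{\mcal H}(\mcal V)$.

\subsection{Permutation modules}\label{perm}

Call a pair of positions $(p,q)$ \emph{positive} if $p<q\neq p^*$. The length $\ell(w)$ is half the number of positive pairs with $w(p)>w(q)$. Call $\mu\in\mcal I$ \emph{dominant} if $\mu_p\leq\mu_q$ for all positive pairs. These are the sequences in the closed fundamental chamber. So each $W$-orbit contains exactly one, and its stabilizer $W_\mu$ is a standard parabolic subgroup.

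Let $x_\mu=\sum_{w\in W_\mu}\tau_w$, and identify $\bv_\br$ with $\sum_{w:\,\mu w=\br}\tau_w\in x_\mu\mcal H$. Then $\mcal V=\bigoplus_\mu x_\mu\mcal H$, and the action is (\ref{hecke}). Indeed, if $r_p<r_q$ then $ws_j>w$ for every $w$ in the sum, and if $r_p=r_q$ then the coset is stable under $s_j$. The third case follows from the first.

\begin{lem}\label{basis}
The algebra $\mcal S$ has a basis $(e_\fa)$, indexed by the $W$-orbits $\fa$ on $\mcal I\times\mcal I$, with
\[
e_\fa\bv_\mu=\sum_{\br:\,(\br,\mu)\in\fa}\bv_\br\qquad\text{for all dominant }\mu.
\]
If $n\geq d$, then $\End_{\mcal S}(\mcal V)=\mcal H^{\mathrm{op}}$. Both statements also hold over $\Qv$.
\end{lem}

\begin{proof}
The module $x_\mu\mcal H$ is induced. So a homomorphism from it to $\mcal V$ is the choice of a vector $x$ with $x\tau_j=v^2x$ for all $s_j\in W_\mu$. By (\ref{hecke}), this means that the coefficients of $x$ are constant on $W_\mu$-orbits.

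If $n\geq d$, the sequence $\omega=(1,\dots,d,d^*,\dots,1^*)$ is dominant with trivial stabilizer. So $\bv_\omega\mcal H$ is a free summand of $\mcal V$, and $\mcal V=\mcal S\bv_\omega$. Any $\phi\in\End_{\mcal S}(\mcal V)$ commutes with the projection onto this summand, so $\phi(\bv_\omega)=\bv_\omega y$ for a unique $y\in\mcal H$. Then $\phi(f\bv_\omega)=(f\bv_\omega)y$ for all $f\in\mcal S$.
\end{proof}

\subsection{Signed matrices}

Consider integer $N\times N$ matrices $A$ with $a_{ij}=a_{i^*j^*}$ and with nonnegative entries off the diagonal. Let $z(A)$ be the central entry if $N$ is odd, and $0$ if $N$ is even; we require $z(A)\in2\mbb N$. A \emph{signed matrix} is a pair $\fa=(A,\epsilon)$, where $\epsilon=0$ if $z(A)>0$ and $\epsilon\in\{+,-\}$ if $z(A)=0$. Let $\wt\Xi$ be the set of signed matrices. Let $\Xi_d$ be the subset where the entries are nonnegative with sum $2d$. We write $E^\theta_{ij}=E_{ij}+E_{i^*j^*}$, a sum of two matrix units.

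To $(\br,\bs)\in\mcal I\times\mcal I$ we attach the matrix $a_{ij}=\#\{p\mid r_p=i,\ s_p=j\}$. If $z(A)=0$, we also attach the sign
\begin{equation}\label{sign}
\epsilon=(-1)^{\#\{p\leq d\;\mid\;(s_p,r_p)>(s_{p^*},r_{p^*})\text{ lexicographically}\}}.
\end{equation}

\begin{lem}
This identifies the $W$-orbits on $\mcal I\times\mcal I$ with $\Xi_d$.
\end{lem}

\begin{proof}
Let $\sigma=(d\ \,d+1)$. The group $W\sqcup W\sigma$ consists of all permutations commuting with $*$, and its orbits are classified by the matrices. If $z(A)>0$, the pair is fixed by a transposition $(p\ p^*)\notin W$, so we get one $W$-orbit. If $z(A)=0$, the sign is preserved by $s_1,\dots,s_{d-1}$ and reversed by $\sigma$. It is therefore preserved by $s_d=\sigma s_{d-1}\sigma$, and we get two $W$-orbits.
\end{proof}

The diagonal $\fd\in\Xi_d$ correspond to the $W$-orbits on $\mcal I$, and the $e_\fd$ are the projections onto the summands $x_\mu\mcal H$. Each $e_\fd$ is the product of a $J_\alpha$ and a polynomial in the $H_a$. For every $\fa$ there are unique diagonal $\lt(\fa)$ and $\rt(\fa)$ with $e_{\lt(\fa)}e_\fa=e_\fa=e_\fa e_{\rt(\fa)}$. Their entries are the row sums and the column sums of $A$. By (\ref{sign}), their signs, when not $0$, are
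\begin{equation}\label{ltrt}
(-1)^{\sum_{i<i^*,\,j>j^*}a_{ij}}\,\epsilon\qquad\text{and}\qquad\epsilon,
\end{equation}
respectively. We use this description to define $\lt$ and $\rt$ on all of $\wt\Xi$.

For $\fa\in\wt\Xi$ we also set
\begin{equation}\label{stat}
\|\fa\|=\sum_{i,j}(i-j)^2a_{ij}\in2\mbb N,\qquad
d_\fa=\frac12\Big(\sum_{i\geq k,\,j<l}a_{ij}a_{kl}-\sum_{i\geq i^*,\,j<j^*}a_{ij}\Big).
\end{equation}
If $(\br,\bs)\in\fa$, then $\|\fa\|=\sum_p(r_p-s_p)^2$, and $2d_\fa$ counts the pairs $(p,q)$ with $q\neq p^*$, $s_p<s_q$ and $r_p\geq r_q$. The \emph{standard basis} of $\mcal S$ is $[\fa]=v^{-d_\fa}e_\fa$.

\subsection{Canonical basis of $\mcal S$}

Recall from \cite{KL79} the bar involution of $\mcal H$. It satisfies $\bar v=v^{-1}$ and $\overline{\tau_w}\in v^{-2\ell(w)}\tau_w+\sum_{y<w}\mcal A\tau_y$, and it fixes $v^{-\ell(w_\mu)}x_\mu$, where $w_\mu$ is the longest element of $W_\mu$. So it acts on $\mcal V$, and on the ring $\mcal S$ by $\bar f(x)=\overline{f(\bar x)}$. It fixes every diagonal $e_\fd$.

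Let $\nu$ and $\mu$ be the dominant sequences belonging to $\lt(\fa)$ and $\rt(\fa)$. The set $D_\fa=\{w\mid(\nu w,\mu)\in\fa\}$ is a double coset; let $w_\fa$ be its longest element. We write $\fb<\fa$ if $\fb$ and $\fa$ have the same $\nu,\mu$ and $w_\fb<w_\fa$ in the Bruhat order.

\begin{lem}\label{bar}
We have $\overline{[\fa]}\in[\fa]+\sum_{\fb<\fa}\mcal A[\fb]$. If $\fb<\fa$, then $\|\fb\|<\|\fa\|$.
\end{lem}

\begin{proof}
The length of the longest $w$ with $\nu w=\br$ is half the number of positive pairs with $r_p\geq r_q$. Let $(\br,\mu)\in\fa$. The pairs with $\mu_p<\mu_q$ contribute $d_\fa$. Those with $\mu_p=\mu_q$ contribute at most $\ell(w_\mu)$, with equality for a suitable $\br$ in its $W_\mu$-orbit. So $\ell(w_\fa)=d_\fa+\ell(w_\mu)$. Hence $[\fa]$ sends $v^{-\ell(w_\mu)}x_\mu$ to $v^{-\ell(w_\fa)}\sum_{w\in D_\fa}\tau_w$, which gives the first claim.

A downward step in the Bruhat order replaces $w$ by $w(p\ q)(p^*\ q^*)$, where $(p,q)$ is positive and $w(p)>w(q)$. For $\br=\nu w$, it lowers $\sum_j(r_j-\mu_j)^2$ by $4(r_p-r_q)(\mu_q-\mu_p)\geq0$. If this number is $0$, the step does not change the orbit of $(\br,\mu)$.
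\end{proof}

We shall use Lusztig's lemma \cite[24.2.1]{Lu93}. Suppose that an antilinear involution of a free $\mcal A$-module is unitriangular in a basis $([\fa])$, for a partial order in which each index has finitely many predecessors. Then for each $\fa$ there is a unique invariant element
\[
\{\fa\}\in[\fa]+\sum_{\fb<\fa}v^{-1}\mbb Z[v^{-1}]\,[\fb].
\]
Moreover, $0$ is the only invariant element of $\sum_\fb v^{-1}\mbb Z[v^{-1}][\fb]$, as one sees from a maximal term. By Lemma \ref{bar}, this defines the \emph{canonical basis} of $\mcal S$.

\subsection{Isotropic flags}

We now match these objects with the geometric ones of \cite{FL15}. Let $\mbb F$ be a finite field of odd order. Give $\mbb F^{2d}$ the form $(f_p,f_q)=\delta_{q,p^*}$, and let $G=\mathrm{SO}(2d)$. Let $\mscr X$ be the set of flags $0=V_0\subseteq\dots\subseteq V_N$ with $V_i^\perp=V_{N-i}$, and let $\mscr Y$ be the $G$-orbit of the standard complete flag.

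A sequence $\br$ defines the flag $V_i=\mathrm{span}\{f_p\mid r_p\leq i\}$. By Witt's theorem, $\mscr X=\bigsqcup_\mu G/P_\mu$, where $\mu$ is dominant and $P_\mu$ is the standard parabolic subgroup with Weyl group $W_\mu$. The Bruhat decomposition then labels the $G$-orbits on $\mscr X\times\mscr Y$ by $\mcal I$, and those on $\mscr X\times\mscr X$ by $\Xi_d$.

Specialize $v^2=|\mbb F|$. Then $\tau_w$ is the characteristic function of an orbit on $\mscr Y\times\mscr Y$ \cite{Iw64}. Pulling back along $\mscr Y\to G/P_\mu$ turns the characteristic function of the orbit $\br$ into $\sum_{\mu w=\br}\tau_w=\bv_\br$. Convolution with the characteristic function of the orbit $\fa$ commutes with $\mcal H$ and sends $\bv_\mu$ to $\sum_{(\br,\mu)\in\fa}\bv_\br$, so it equals $e_\fa$.

Thus $\mcal V$ and $\mcal S$ are the convolution module and algebra of \cite{FL15}; for even $N$ they are called $\mcal W$ and $\mcal S^m$ there. By the proof of Lemma \ref{bar}, $\{\fa\}$ sends $v^{-\ell(w_\mu)}x_\mu$ to the Kazhdan-Lusztig element $C'_{w_\fa}$. The coefficients of $C'_w$ record the stalks of the intersection complex of the Schubert variety of $w$ \cite{KL80}. So $(\{\fa\})$ is the geometric canonical basis.

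\section{Computing in $\mcal S$}

\subsection{The generators and their relations}

The operators $H_a$ and $J_\alpha$ are scalars on each $x_\mu\mcal H$, so they lie in $\mcal S$.

\begin{lem}\label{commute}
The operator $B_h$ lies in $\mcal S$ and is bar invariant.
\end{lem}

\begin{proof}
Let $\sigma=(d\ \,d+1)$ permute the basis of $\mcal V$. Then $\sigma b_{h,p}\sigma=b_{h,\sigma(p)}$ and $\tau_d=\sigma\tau_{d-1}\sigma$. So it suffices to show that $B_h$ commutes with $\tau_j$ for $j<d$. This is clear for $b_{h,p}$ if $s_j$ fixes $p$.

The remaining terms form two sums $b_{h,q}+b_{h,q+1}$, with $q=j$ and $q=(j+1)^*$. In both cases $\tau_j$ acts on the word $(r_q,r_{q+1})$ by the rule (\ref{hecke}). Up to a factor that does not depend on the order of the two letters, the sum acts on this word by
\begin{gather*}
(h+1,h+1)\mapsto(h,h+1)+(h+1,h),\quad (h+1,h)\mapsto v(h,h),\quad (h,h+1)\mapsto v^{-1}(h,h),\\
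(h+1,a)\mapsto(h,a),\quad (a,h+1)\mapsto(a,h)\qquad(a\neq h,h+1),
\end{gather*}
and it kills all other words. This map commutes with (\ref{hecke}) by inspection.

Let $\mu$ be dominant with $\mu_p=h+1$, and let $\fb$ be the orbit of $(\mu^p,\mu)$. The exponent in (\ref{B}) is $-\#\{j\neq p,p^*\mid\mu_j=h\}=-d_\fb$. So $B_h$ is the sum of these $[\fb]$. We have $\|\fb\|=2$, so any $\fc<\fb$ would be diagonal, and this would force $\mu^p\in\mu W$. But $\mu^p$ differs from $\mu$ in $\lambda_h$ if $2h\neq N$, and in type if $2h=N$. So $\overline{[\fb]}=[\fb]$ by Lemma \ref{bar}.
\end{proof}

Write $B_h=X_h+Y_h$, where $X_h=\sum_{p\leq d}b_{h,p}$. Let $\kappa_{hk}=2\delta_{hk}-\delta_{|h-k|,1}$. Let $m_a$ count the letters $a$ in the first half of $\br$. For $h+k=N$, let $Z_h=Z_k$ multiply $\bv_\br$ by $v^{m_{h+1}-m_h+m_{k+1}-m_k}$.

\begin{lem}
For all $h,k$ we have
\begin{align}
b_{h,q}b_{k,p}&=v^{-\kappa_{hk}}b_{k,p}b_{h,q}\qquad\text{if $(p,q)$ is positive}, \label{local}\\
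Y_hX_k&=v^{-\kappa_{hk}}X_kY_h+\delta_{h+k,N}\,v^{\gamma}\,\frac{Z_k-K_k}{v-v^{-1}}. \label{YX}
\end{align}
\end{lem}

\begin{proof}
If $q\neq p,p^*$, applying $b_{k,p}$ first changes the exponent in $b_{h,q}$ by
\[
\sgn(p-q)(\delta_{hk}-\delta_{h,k+1})+\sgn(p^*-q)(\delta_{h+k,N+1}-\delta_{h+k,N}).
\]
The second summand is symmetric in $(h,q)$ and $(k,p)$. This gives (\ref{local}).

So only the terms $b_{h,p^*}b_{k,p}-v^{-\kappa_{hk}}b_{k,p}b_{h,p^*}$, with $p\leq d$, contribute to $Y_hX_k-v^{-\kappa_{hk}}X_kY_h$. They vanish unless $h+k=N$, which we now assume. Put
\[
\eta_j=\delta_{k,r_j}-\delta_{k+1,r_j},\qquad \Phi_p=\sum_{j>p}\eta_j-\sum_{j\leq p}\eta_j .
\]
The first product acts on $\bv_\br$ when $r_p=k+1$, and the second when $r_p=k$. Each then multiplies $\bv_\br$ by $v^{\Phi_p+\eta_p-\eta_{p^*}}$. We have $-\eta_{p^*}=\gamma$ in the first case, and $-\eta_{p^*}-\kappa_{hk}=\gamma$ in the second. Since $\Phi_{p-1}=\Phi_p+2\eta_p$, the $p$-th term is $v^\gamma(v^{\Phi_p}-v^{\Phi_{p-1}})/(v-v^{-1})$. The sum telescopes, and $v^{\Phi_d}$, $v^{\Phi_0}$ are the eigenvalues of $Z_k$, $K_k$.
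\end{proof}

\begin{prop}\label{relations}
The operators $B_h$, $H_a^{\pm1}$, $J_\alpha$ satisfy the relations of $\U_N$.
\end{prop}

\begin{proof}
Only (\ref{U2}), (\ref{U3}) and the last relation in (\ref{U4}) are not immediate from (\ref{B}).

If $|h-k|>1$, then $b_{h,p}b_{k,p}=0$. By (\ref{local}), $X_h$ commutes with $X_k$ and $Y_h$ with $Y_k$. Now (\ref{U2}) follows from (\ref{YX}), since $K_{N-h}=K_h^{-1}$.

Let $|h-k|=1$. For any $x,y,z$, put $P=yz-vzy$ and $Q=yx-v^{-2}xy$. Expanding both sides shows that
\begin{equation}\label{serre}
S(x+y,z)=S(x,z)+[2]_v(v^{-1}xP-Px)+(yP-v^{-1}Py)+(Qz-v^2zQ),
\end{equation}
and the same holds with $v^{-1}$ in place of $v$. We have $S(b_{h,p},b_{k,p})=0$, since a letter cannot be lowered twice from $h+1$. Add the positions $p\leq d$ one at a time. By (\ref{local}), the two forms of (\ref{serre}) apply with $P=Q=0$, and we get $S(X_h,X_k)=0$.

Now take $(x,y,z)=(X_h,Y_h,X_k)$, so that $P$ and $Q$ are given by (\ref{YX}). If $2h=N$, then $K_h=1$ and $Z_hX_k=v^2X_kZ_h$, so $Qz-v^2zQ=X_k$. If $h+k=N$, then
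\[
Z_kX_h=v^{-1}X_hZ_k,\qquad Z_kY_h=vY_hZ_k,
\]
so the terms with $Z_k$ cancel; and $K_kX_h=v^{-3}X_hK_k$, $K_kY_h=v^{-3}Y_hK_k$. Therefore
\[
S(B_h,X_k)=\delta_{2h,N}X_k-\delta_{h+k,N}[2]_vv^{\gamma-2}B_hK_k.
\]
Conjugate this by the antilinear map that reverses each sequence. The map exchanges $b_{h,p}$ with $b_{h,p^*}$ and inverts $K_k$, so we get the formula for $S(B_h,Y_k)$. The sum of the two is (\ref{U3}).

Let $N=2n+1$. Both sides of the last relation in (\ref{U4}) kill the sequences of type $0$. On the other sequences, $B_{n+1}$ makes two positions $p,p^*$ central, and then $B_n$ either undoes the move or continues it. Hence on these sequences
\begin{equation}\label{FE}
B_nB_{n+1}=[\lambda_n]_v+T,
\end{equation}
where $T$ is the operator $B_n$ for the alphabet of the $2n$ noncentral letters. As $T$ reverses the type and $K_n=v^{\lambda_n}$, the relation follows.
\end{proof}

\subsection{The multiplication formula}

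For a matrix $C=(c_{ij})$ we set
\[
\beta_{hl}(C)=
\begin{cases}
v^{\sum_j\sgn(j-l)c_{hj}\,+\,\delta_{h,h^*}\sgn(l-h)}\,[c_{hl}]_v, & (h,l)\text{ not central},\\
[c_{hl}-1]_v+1, & (h,l)\text{ central},\ c_{hl}>2,\\
1, & (h,l)\text{ central},\ c_{hl}=2.
\end{cases}
\]

\begin{prop}\label{mult}
For $\fa=(A,\epsilon)\in\Xi_d$ we have
\[
B_he_\fa=\sum_{l=1}^N\sum_\fc\beta_{hl}(C)\,e_\fc,
\]
where $\fc=(C,\epsilon')\in\Xi_d$ is subject to $C=A+E^\theta_{hl}-E^\theta_{h+1,l}$ and $\{\epsilon,\epsilon'\}\neq\{+,-\}$.
\end{prop}

\begin{proof}
Take $(\bs,\mu)\in\fc$ with $\mu$ dominant. The coefficient of $e_\fc$ is that of $\bv_\bs$ in $B_h\sum_{(\br,\mu)\in\fa}\bv_\br$. It is a sum over the positions $p$ such that $s_p=h$ and $\bs=\br^p$ with $(\br,\mu)\in\fa$. Putting $l=\mu_p$, we get the stated relation between $C$ and $A$, and this relation determines $l$. The move does not change the sign (\ref{sign}) when neither sign is $0$.

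So all $c_{hl}$ positions with $(s_p,\mu_p)=(h,l)$ contribute, with one exception. If $(h,l)$ is central and $c_{hl}=2$, the two positions give pairs $(\br,\mu)$ of opposite signs, and exactly one of them contributes.

Consider the exponent in (\ref{B}). By dominance, a position other than $p^*$ in a cell $(h,j)$ with $j\neq l$ contributes $\sgn(j-l)$. Suppose that $(h,l)$ is not central. Then omitting $p^*$ adds $\delta_{h,h^*}\sgn(l-h)$, and the cell $(h,l)$ contributes $c_{hl}-1,c_{hl}-3,\dots,1-c_{hl}$ as $p$ runs through it. If $(h,l)$ is central, the other cells cancel by symmetry, and the exponents are $c_{hl}-2,\dots,2,0,0,-2,\dots,2-c_{hl}$.
\end{proof}

By (\ref{stat}), the terms with index $l$ satisfy
\begin{equation}\label{norm}
\|\fc\|=\|\fa\|+2(2l-2h-1).
\end{equation}

\subsection{Generation}\label{gen}

Let $\fa=(A,\epsilon)\in\wt\Xi$ be nondiagonal. By symmetry, $A$ has a nonzero entry above the diagonal. Choose one, $a_{hk}$ with $h<k$, such that $k$ is maximal. Let $\fa'$ have the matrix $A'=A-E^\theta_{hk}+E^\theta_{h+1,k}$, and the sign $\epsilon$ unless $z(A')>0$. Then $\|\fa'\|<\|\fa\|$.

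\begin{lem}\label{key}
If $\fa\in\Xi_d$, then $\fa'\in\Xi_d$ and
\[
e_{\lt(\fa)}B_he_{\fa'}\in\beta_{hk}(A)\,e_\fa+\sum_{\|\fc\|<\|\fa\|}\mcal A\,e_\fc .
\]
Here $\beta_{hk}(A)$ is a power of $v$ times $[a_{hk}]_v\neq0$.
\end{lem}

\begin{proof}
Apply Proposition \ref{mult} to $\fa'$. Row $h+1$ of $A$ vanishes to the right of column $k$. The same holds for $A'$, because $k^*\leq k$ if $h+1$ is central. So no term has $l>k$. By (\ref{norm}), the terms with $l<k$ have $\|\fc\|<\|\fa\|$.

The terms with $l=k$ have matrix $A$. Only $\fa$ occurs among them, unless $(h+1,k)$ is central and $z(A)=0$, when both signs occur. In that case the central row of $A$ vanishes, by the maximality of $k$ and symmetry. So by (\ref{ltrt}) the factor $e_{\lt(\fa)}$ removes the unwanted sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
By Lemma \ref{commute} and Proposition \ref{relations}, we have a homomorphism $\U_N\to\Qv\otimes\mcal S$. Its image contains the diagonal $e_\fd$. By Lemma \ref{key} and induction on $\|\fa\|$, it contains every $e_\fa$. Now apply Lemma \ref{basis}.
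\end{proof}

\section{The limit algebras and their canonical bases}

\subsection{Stabilization}

Let $I'$ be the identity matrix, with the central entry replaced by $0$ if $N$ is odd. For $\fa=(A,\epsilon)\in\wt\Xi$, put ${}_t\fa=(A+tI',\epsilon)$. For large $t$ it lies in some $\Xi_d$. The shift preserves $\|\fa\|$, and it commutes with $\lt$, $\rt$ and $\fa\mapsto\fa'$. No product of two diagonal entries occurs in (\ref{stat}), so $d_{{}_t\fa}$ is an affine function of $t$. It is an integer for large $t$, so it has integer coefficients.

Consider the algebra of sequences $(x_t)$ in $\bigoplus_d\Qv\otimes\mcal S_d$, where two sequences are identified if they agree for large $t$. The bar involution and the operators $B_h$, $H_a$, $J_\alpha$ act on it termwise. The ring $\mathfrak R=\Qv[v',v'^{-1}]$ acts on it, with $v'$ acting as $v^t$. The sequences $(e_{{}_t\fa})$, $\fa\in\wt\Xi$, are independent over $\mathfrak R$, since a nonzero Laurent polynomial has finitely many roots. Let $\mcal M$ be their $\mathfrak R$-span. The sequences $([{}_t\fa])$ form another basis of $\mcal M$.

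By a \emph{word} we mean a product of operators $B_h$ and diagonal sequences $(e_{{}_t\fd})$ whose last factor is diagonal.

\begin{prop}\label{stable}
The words span $\mcal M$ over $\mathfrak R$. The module $\mcal M$ is closed under multiplication and under the bar involution.
\end{prop}

\begin{proof}
The coefficient $\beta_{hl}(C+tI')$ is a Laurent polynomial in $v^t$. So by Proposition \ref{mult}, $\mcal M$ is stable under left multiplication by $B_h$. It is also stable under each $(e_{{}_t\fd})$, and hence under all words. In Lemma \ref{key}, the entry $a_{hk}$ is off the diagonal and does not depend on $t$. So the leading coefficient is a unit of $\mathfrak R$, and induction on $\|\fa\|$ shows that the words span $\mcal M$. Consequently $\mcal M\cdot\mcal M\subseteq\mcal M$. Words are bar invariant by Lemma \ref{commute}, so $\overline{\mcal M}=\mcal M$.
\end{proof}

Thus for all large $t$ we have finite expansions
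\begin{equation}\label{expand}
[{}_t\fa]\,[{}_t\fb]=\sum_\fc G_{\fa,\fb}^{\fc}(v,v^t)\,[{}_t\fc],\qquad
\overline{[{}_t\fa]}=\sum_\fc G_\fa^\fc(v,v^t)\,[{}_t\fc],
\end{equation}
with $G_{\fa,\fb}^\fc,\,G_\fa^\fc\in\mathfrak R$.

\begin{lem}\label{integral}
If $G\in\mathfrak R$ and $G(v,v^t)\in\mcal A$ for all large $t$, then $G(v,1)\in\mcal A$.
\end{lem}

\begin{proof}
Suppose that $G$ involves only the powers $v'^j$ with $|j|\leq k$. The sequence $g_t=G(v,v^t)$, $t\in\mbb Z$, is killed by $\prod_{|j|\leq k}(\partial-v^j)$, where $(\partial g)_t=g_{t+1}$. This polynomial in $\partial$ has coefficients in $\mcal A$ and constant term $-1$. So each $g_t$ is an $\mcal A$-linear combination of later terms, and we conclude by descending induction.
\end{proof}

\subsection{The algebras $\mcal K$ and $\mcal K^m$}

Let $[\fa]$ and $e_\fa=v^{d_\fa}[\fa]$ also denote the images of $([{}_t\fa])$ and $(e_{{}_t\fa})$ in the $\Qv$-algebra $\mcal M/(v'-1)\mcal M$. Let $\mcal K_N$ be the $\mcal A$-span of the $[\fa]$, $\fa\in\wt\Xi$. We write $\fb\sqsubset\fa$ if ${}_t\fb<{}_t\fa$ for all large $t$.

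\begin{thm}\label{canonical}
The free $\mcal A$-module $\mcal K_N$ is an associative algebra, with structure constants $G_{\fa,\fb}^\fc(v,1)$. It has an antilinear ring involution fixing all words. For each $\fa\in\wt\Xi$ there is a unique bar invariant element
\[
\{\fa\}\in[\fa]+\sum_{\fb\sqsubset\fa}v^{-1}\mbb Z[v^{-1}]\,[\fb],
\]
and these elements form an $\mcal A$-basis of $\mcal K_N$.
\end{thm}

\begin{proof}
The bar involution inverts $v'$, so it descends to $\mcal M/(v'-1)\mcal M$. By (\ref{expand}) and Lemma \ref{integral}, the product and the bar involution preserve $\mcal K_N$. By Lemma \ref{bar}, $G_\fa^\fa=1$. If $\fc\neq\fa$ and $G_\fa^\fc\neq0$, then $G_\fa^\fc(v,v^t)\neq0$ for all large $t$, so $\fc\sqsubset\fa$. Such a $\fc$ has the same column sums as $\fa$, and $\|\fc\|<\|\fa\|$. These conditions leave finitely many possibilities, so Lusztig's lemma applies.
\end{proof}

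The algebras $\mcal K_{2n+1}$ and $\mcal K_{2n}$ are $\mcal K$ and $\mcal K^m$. Indeed, \cite{FL15} defines the product by setting $v'=1$ in (\ref{expand}), with $t$ restricted to an arithmetic progression, and defines the bar involution by fixing the generators. The tensor space for $2n$ is the summand of the one for $2n+1$ spanned by the sequences without central letters. So $\mcal K^m$ is the subalgebra of $\mcal K$ spanned by the $[\fa]$ with zero central row and column.

\subsection{Back to $\mcal S$}

Define an $\mcal A$-linear map $\Psi:\mcal K_N\to\mcal S_d$ by $\Psi([\fa])=[\fa]$ for $\fa\in\Xi_d$, and $\Psi([\fa])=0$ otherwise.

\begin{thm}\label{KS}
The map $\Psi$ is a surjective algebra homomorphism. It sends $\{\fa\}$ to $\{\fa\}$ if $\fa\in\Xi_d$, and to $0$ otherwise. In particular $\mcal K_N\to\End_{\mcal H}(\mcal V)$ is surjective, and $\End_{\mcal K_N}(\mcal V)=\mcal H^{\mathrm{op}}$ if $n\geq d$.
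\end{thm}

\begin{proof}
We may work over $\Qv$. Setting $v'=1$ shows that Proposition \ref{mult} holds in $\mcal K_N$, with $\wt\Xi$ in place of $\Xi_d$. We claim that $\Psi(B_he_\fa)=B_h\Psi(e_\fa)$. This is clear if $\fa\in\Xi_d$, or if the entries of $\fa$ do not sum to $2d$. Otherwise $\fa$ has a negative entry, necessarily noncentral. A term $\fc\in\Xi_d$ can then arise only by raising this entry from $-1$ to $0$. In that case $c_{hl}=0$, so $\beta_{hl}(C)=0$. This proves the claim.

We also have $\Psi(e_\fd x)=\Psi(e_\fd)\Psi(x)$ for diagonal $\fd$, since $\fa\in\Xi_d$ implies $\lt(\fa)\in\Xi_d$. Hence for every word $y$ we have $\Psi(yx)=\Psi(y)\Psi(x)$, and $\Psi(y)$ is bar invariant. As the words span, $\Psi$ is a homomorphism that commutes with the bar involutions.

So $\Psi(\{\fa\})$ is bar invariant, and it is congruent to $\Psi([\fa])$ modulo $\sum_\fb v^{-1}\mbb Z[v^{-1}][\fb]$. By uniqueness it equals $\{\fa\}$ or $0$, as stated. Surjectivity is clear, and the last assertion is Lemma \ref{basis}.
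\end{proof}

\section{Two supplements}

The main results are now proved. The same induction also yields monomial bases and the presentation of $\mcal K^m$ given in \cite{FL15}.

\subsection{Monomial bases}

Let $N$ be odd, and put $B_h^{(R)}=B_h^R/([1]_v\cdots[R]_v)$. We have $b_{h,p}^2=b_{h,p}b_{h,p^*}=0$. So by (\ref{local}) the operator $B_h^{(R)}$ preserves $\mcal V$, and by Lemma \ref{integral} it preserves $\mcal K$.

For diagonal $\fa$ put $\fm_\fa=[\fa]$. Otherwise choose $h,k$ as in Section \ref{gen}, and let $R=a_{hk}$. Let $\fa''$ be the result of $R$ applications of the step $\fa\mapsto\fa'$ with these $h,k$, and put $\fm_\fa=[\lt(\fa)]B_h^{(R)}\fm_{\fa''}$.

\begin{prop}
We have $\fm_\fa\in[\fa]+\sum_{\|\fc\|<\|\fa\|}\mcal A[\fc]$. Hence the $\fm_\fa$ form a basis of $\mcal K$, and those with zero central row and column form a basis of $\mcal K^m$.
\end{prop}

\begin{proof}
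Call a signed matrix $k$-bounded if its entries above the diagonal vanish to the right of column $k$. For $h<k$, Proposition \ref{mult} takes a $k$-bounded matrix to $k$-bounded terms, all with $l\leq k$. By induction, every term of $\fm_{\fa''}$ is $k$-bounded. By (\ref{norm}), the terms of $\fm_\fa$ with maximal $\|\cdot\|$ arise from $[\fa'']$ by taking $l=k$ all $R$ times. By Lemma \ref{key}, this gives $[\fa]$ times a power of $v$. The power is $1$, because $\fm_\fa$ is bar invariant. Finally, all terms of $\fm_\fa$ have the same row and column sums as $\fa$.
\end{proof}

\subsection{The presentation of $\mcal K^m$}

Let $N=2n$. For a diagonal $\fd=(\mathrm{diag}(\lambda),\epsilon)\in\wt\Xi$, let $\U^m1_\fd$ be the quotient of $\U^m$ by the left ideal generated by $J_{-\epsilon}$ and all $H_a-v^{-\lambda_a}$. The modified algebra is $\dot\U^m=\bigoplus_\fd\U^m1_\fd$, with the product of \cite[23.1]{Lu93}.

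\begin{prop}
The map $u1_\fd\mapsto u[\fd]$ is an isomorphism $\dot\U^m\to\Qv\otimes\mcal K^m$.
\end{prop}

\begin{proof}
By Proposition \ref{relations}, $\U^m$ acts on $\mcal M$, and the action commutes with right multiplication. So the map is a homomorphism. Fix $\fd$, and let $L_j\subseteq\U^m1_\fd$ be spanned by the elements $B_{h_1}\cdots B_{h_i}1_\fd$ with $i\leq j$. These subspaces exhaust $\U^m1_\fd$.

Modulo shorter products, (\ref{U2}) and (\ref{U3}) are the quantum Serre relations of $\mathfrak{sl}(N)$. Put $|A|=\sum_{i<k}(k-i)a_{ik}$. By the PBW theorem for the positive part of quantum $\mathfrak{sl}(N)$ \cite{Lu93}, $\dim L_j$ is at most the number $P_j$ of strictly upper triangular matrices over $\mbb N$ with $|A|\leq j$.

A signed matrix $\fa$ with $\rt(\fa)=\fd$ is determined by its part above the diagonal, and this part is arbitrary. In Lemma \ref{key} we have $|A'|=|A|-1$, and every term has $|C|\leq|A|$. By induction on $\|\fa\|$, the image of $L_j$ therefore contains the $P_j$ elements $[\fa]$ with $\rt(\fa)=\fd$ and $|A|\leq j$. So the map is injective on each $L_j$, and it is surjective.
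\end{proof}

\end{document}
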